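\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Products of multizeta values of arbitrary depth]{Products of multizeta values of arbitrary depth in characteristic $p$}
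\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of Thakur's multizeta values has a standard expansion as an $\F_p$-linear combination of multizeta values. For $\zeta(a)\zeta(b)$, Lara Rodr\'iguez described it by a recursion in $b$ and by closed formulas. We obtain both descriptions for any number of factors, of any depths, and for every $q$. We prove a recursion in each entry of each factor, and we find its least length and the exact order of growth of the number of terms. We give two closed formulas for all the coefficients. As an application, we determine which multizeta values occur in products of `even' zeta values. In weight $w$, their largest depth is $\lfloor\log_q(w+1)\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Multizeta values for function fields were defined by Thakur \cite[Section 5.10]{Tha04}, and the survey \cite{Tha17} describes their theory. Thakur proved in \cite{Tha10} that a product of these values is an $\F_p$-linear combination of values of the same kind. The combination is far more complicated than Euler's sum shuffle. The problem of describing it goes back to \cite{Tha09, Lar10}.

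For $\zeta(a)\zeta(b)$ the problem was solved by Lara Rodr\'iguez. His main result \cite[Theorem 5.13]{Lar11} is a recursion in $b$ of length $r_a=(q-1)p^m$, where $p^{m-1}<a\le p^m$, which adds a fixed number $t_a$ of terms at each step. He also gave closed formulas, and Chen \cite{Che15} later found a much simpler one. For factors of higher depth, Yamamoto and Shi \cite{Shi18} turned Chen's formula into an inductive algorithm, the $q$-shuffle product. Its associativity was proved by Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP}. Recent work, such as \cite{CCHT, Hu26}, still handles the product through this algorithm. To our knowledge, neither a closed formula nor an analog of the recursion of \cite{Lar11} has been given in arbitrary depth.

Here we treat an arbitrary product of multizeta values. We show that it satisfies a recursion in any one of its entries, and we determine all the possible lengths of the recursion and the exact degree of growth of the number of terms (Theorem~\ref{main}). For example, for $\zeta(a_1,\dots,a_k)\zeta(b)$ the least length is $\max_i r_{a_i}$, and the number of terms is asymptotic to $(b^k/k!)\prod_i t_{a_i}/r_{a_i}$ (Corollary~\ref{onezeta}). We then give a closed formula for every coefficient of every product (Theorem~\ref{closed}), and a symmetric formula whose number of summands does not depend on the weight (Theorem~\ref{symmetric}). The latter yields a recursion in all the entries at once (Corollary~\ref{automaton}). It also gives a necessary and sufficient condition for a multizeta value to occur in some product of `even' zeta values (Theorem~\ref{support}). The depth of such a product is at most logarithmic in its weight, however many factors it has (Corollary~\ref{logdepth}).

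In \cite[Section 6]{Lar11} the coefficients are read from a polar part in one variable. Our starting point is a version of this idea in several variables (Proposition~\ref{dual}). The multizeta values satisfy linear relations over $\F_q$ \cite{IKN, HHLL}, so statements about the terms of a product must refer to a definite expansion. Ours all refer to the $q$-shuffle expansion; see Remark~\ref{canonical}.

\section{Notation}

\begin{center}
\begin{tabular}{ll}
$q$ & a power of the prime $p$\\
$\Z_+$ & the set of positive integers\\
`even' & divisible by $q-1$\\
index & a finite, possibly empty, sequence $\bs=(s_1,\dots,s_k)$ in $\Z_+$\\
depth, weight & the numbers $k$ and $|\bs|=s_1+\dots+s_k$\\
$\langle x_1,\dots,x_n\rangle$ & the $\F_q$-span of $x_1,\dots,x_n$\\
$x^{\bc}$, $x^{\bc-1}$ & $\prod x_i^{c_i}$, $\prod x_i^{c_i-1}$\\
$\varepsilon_i$ & the $i$-th unit vector\\
$\delta_{a,b}$ & the Kronecker symbol
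\end{tabular}
\end{center}

\medskip
Three facts will be used without comment. The sum $\sum_{\lambda\in\F_q^*}\lambda^j$ is $-1$ if $j$ is `even', and $0$ otherwise. For $j\ge0$, the sum $\sum_{\lambda\in\F_q}\lambda^j$ is $-1$ if $j$ is positive and `even', and $0$ otherwise. If $j$ is `even', then $(-1)^j=1$ in $\F_p$.

\section{Multizeta values and generic power sums}

Let $S_d(s)$ be the sum of $a^{-s}$ over the monic $a\in\F_q[t]$ of degree $d$. The multizeta value of an index $\bs$ is
\[
\zeta(\bs)=\sum_{d_1>\dots>d_k\ge0}S_{d_1}(s_1)\cdots S_{d_k}(s_k)\in\F_q((1/t)).
\]
Let $\cH$ be the $\F_p$-vector space with one basis element $[\bs]$ for each index $\bs$. Concatenation is extended linearly, so that $[\bs,F]$ makes sense for $F\in\cH$. An index \emph{occurs in} $F$, or is a \emph{term} of $F$, if its coefficient in $F$ is nonzero.

We replace the powers of $t$ by independent variables $x_1,\dots,x_n$ (sums of this kind appear in \cite{PS14}). Put
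\[
P_i(s)=\sum_{v\in\langle x_{i+1},\dots,x_n\rangle}\frac1{(x_i+v)^s},\qquad
Z_n(\bs)=\sum_{1\le i_1<\dots<i_k\le n}P_{i_1}(s_1)\cdots P_{i_k}(s_k).
\]
Both $\zeta$ and $Z_n$ equal $1$ on the empty index, and we extend them linearly to $\cH$. Write $Z_{>i}$ for $Z_{n-i}$ formed with the variables $x_{i+1},\dots,x_n$. Then
\begin{equation}\label{first}
Z_n([a,F])=\sum_{i=1}^nP_i(a)Z_{>i}(F).
\end{equation}
Under the substitution $x_i=t^{n-i}$, the sum $P_i(s)$ becomes $S_{n-i}(s)$, and $Z_n(F)$ tends to $\zeta(F)$ as $n\to\infty$.

We expand rational functions in the field $\F_q((x_n))\cdots((x_1))$: first in powers of $x_1$, then each coefficient in powers of $x_2$, and so on. Thus a negative power of a linear form is expanded in descending powers of its last variable and ascending powers of the others.

\begin{proposition}\label{dual}
Let $F\in\cH$, and let $\bc$ be an index of depth $n$. The coefficient of $[\bc]$ in $F$ equals the coefficient of $x^{-\bc}$ in $Z_n(F)$.
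\end{proposition}

\begin{proof}
We may take $F=[\bs]$. The claim is clear if $n=0$ or if $\bs$ is empty. Otherwise write $\bs=(s_1,\bs')$, so that $Z_n(\bs)=P_1(s_1)Z_{>1}(\bs')+Z_{>1}(\bs)$. The polar part of $P_1(s_1)$ at $x_1=0$ is $x_1^{-s_1}$. Hence the coefficient of $x_1^{-c_1}$ in $Z_n(\bs)$ is $\delta_{c_1,s_1}Z_{>1}(\bs')$, and we conclude by induction on $n$.
\end{proof}

\section{Products of multizeta values}

For $a,j\in\Z$ define $\beta_a(j)\in\F_p$ by
\[
\beta_a(j)=
\begin{cases}
(-1)^{a-1}\binom{j-1}{a-1}&\text{if $a\ge1$ and $j$ is `even',}\\
0&\text{otherwise.}
\end{cases}
\]
The binomial coefficient is regarded as a polynomial in $j$. The \emph{$q$-shuffle product} $*$ is the bilinear product on $\cH$ that has the empty index as unit and is defined, by induction on the weight, by
\begin{multline}\label{qshuffle}
[a,F]*[b,G]=\bigl[a,F*[b,G]\bigr]+\bigl[b,[a,F]*G\bigr]+[a+b,F*G]\\
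+\sum_{0<j<a+b}\bigl(\beta_a(j)+\beta_b(j)\bigr)\bigl[a+b-j,[j]*(F*G)\bigr].
\end{multline}
Weights add under $*$, and the depth of a term of a product is at most the sum of the depths of the factors.

The consequences listed in the next theorem are known \cite{Tha10, Che15, Shi18, IKLNP}. We include the proof because we need the statement for $Z_n$. For a related realization of $(\cH,*)$ by Eisenstein series, see \cite{CCHT}.

\begin{theorem}\label{mult}
For all $F,G\in\cH$ and $n\ge0$ we have $Z_n(F*G)=Z_n(F)Z_n(G)$. Consequently $\zeta(F*G)=\zeta(F)\zeta(G)$, and $*$ is commutative and associative.
\end{theorem}

\begin{proof}
Let $V=\langle x_{i+1},\dots,x_n\rangle$. For $j\ge1$, the sum of $v^{-j}$ over the nonzero $v\in V$ is $-Z_{>i}(j)$ if $j$ is `even', and $0$ otherwise. The binomial theorem therefore gives
\[
P_i(a)=x_i^{-a}+\sum_{j\ge a}\beta_a(j)Z_{>i}(j)\,x_i^{j-a}.
\]
So the two sides of Chen's identity
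\[
P_i(a)P_i(b)=P_i(a+b)+\sum_{0<j<a+b}\bigl(\beta_a(j)+\beta_b(j)\bigr)P_i(a+b-j)Z_{>i}(j)
\]
have the same polar part at $x_i=0$. As functions of $x_i$, both are invariant under translation by $V$, have no poles outside $V$, and vanish at infinity. Hence they are equal.

Now multiply two sums \eqref{first}, over $i$ and $i'$, and separate the cases $i<i'$, $i>i'$ and $i=i'$. By induction on the weight, the result is $Z_n$ of the right side of \eqref{qshuffle}. The remaining claims follow by specialization and by Proposition~\ref{dual}.
\end{proof}

\begin{remark}\label{canonical}
By Proposition~\ref{dual}, $F*G$ is the only element of $\cH$ that expresses the product of the generic sums for all $n$. For two zeta values it is the expansion of \cite{Lar11, Che15}. It is valid for any function field with a rational place at infinity, as one sees by substituting monic elements of successive degrees for $x_n,x_{n-1},\dots,x_1$. So the results below apply to those fields as well.
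\end{remark}

\section{Main results}

The following numbers are those of \cite{Lar11}.

\begin{definition}
For $a\in\Z_+$, let $m\ge0$ be least with $a\le p^m$, and let $\alpha_0,\dots,\alpha_{m-1}$ be the base $p$ digits of $a-1$. Put
\[
r_a=(q-1)p^m,\qquad t_a=\prod_{l<m}(p-\alpha_l).
\]
We also put $r_0=1$.
\end{definition}

Note that $r_a\mid r_{a'}$ if $a\le a'$. By Lucas' theorem and the Chinese remainder theorem, $\beta_a$ has period $r_a$ on $\Z$ and is nonzero on exactly $t_a$ classes modulo $r_a$.

Throughout this section we fix indices $\bu,\bv$ and a nonzero $F\in\cH$ whose terms all have the same weight. For instance, $F$ may be the product of any number of indices. We study
\[
\Pi(b)=F*[\bu,b,\bv],\qquad b\in\Z_+,
\]
and we write its weight as $W+b$. Let $\Pi_n(b)\in\F_p[z_1,\dots,z_n]$ be obtained from the depth $n$ part of $\Pi(b)$ by replacing $[\bc]$ with $z^{\bc}$. Let $E$ be the shift operator $b\mapsto b+1$.

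\begin{definition}
A positive integer $r$ is a \emph{recursion length} for $\Pi$ if for each $n\ge1$ there is a polynomial $T_n$, independent of $b$, such that
\begin{equation}\label{recursion}
(E^r-z_2^r)\cdots(E^r-z_n^r)\,\Pi_n(b)=z_1^{b-1}T_n\qquad\text{for all }b\ge1.
\end{equation}
\end{definition}

For $n=2$ this reads $\Pi_2(b+r)=z_2^r\Pi_2(b)+z_1^{b-1}T_2$. The old terms are kept, with their second entry raised by $r$, and a translate of a fixed set of terms is added. This is the shape of the recursion in \cite{Lar11}.

\begin{proposition}\label{normal}
There are $f(\bh,\bs),g(\bh,\bs)\in\F_p$, independent of $b$, such that
\begin{equation}\label{normalform}
\Pi(b)=\sum_{\bh,\bs}f(\bh,\bs)\,[\bh,b,\bs]+\sum_{\bh,\ \bs\ne\emptyset}g(\bh,\bs)\,\bigl[\bh,[\bs]*[b]\bigr],
\end{equation}
where the sums run over pairs of indices with $|\bh|+|\bs|=W$.
\end{proposition}

\begin{proof}
Prefixing an entry preserves expressions of this form. We may assume that $F$ is an index. We use induction on the depth of $\bu$ and, for $\bu$ fixed, on the depth of $F$. The case of empty $F$ is trivial, so let $F=[a,\bs]$.

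If $\bu=(u,\bu')$, then \eqref{qshuffle} and associativity reduce the claim to the products $[\bs]*[\bu,b,\bv]$ and $F'*[\bu',b,\bv]$, with various $F'$ independent of $b$. If $\bu$ is empty, put $G=[\bs]*[\bv]$. Comparing \eqref{qshuffle} for $[a,\bs]*[b,\bv]$ and for $[a,G]*[b]$ gives
\begin{multline}\label{reduce}
[a,\bs]*[b,\bv]=[a,G]*[b]-\bigl[a,G*[b]\bigr]\\
+\bigl[b,\,[a,\bs]*[\bv]-[a,G]\bigr]+\bigl[a,[\bs]*[b,\bv]\bigr].
\end{multline}
The induction hypothesis applies to the last term.
\end{proof}

\begin{definition}\label{MD}
Consider the indices $\bs$ such that $g(\bh,\bs)\ne0$ for some $\bh$. Let $M$ be their largest entry and $D$ their largest depth. If there are none, put $M=D=0$.
\end{definition}

The proof above computes $M$ and $D$ in finitely many steps that do not involve $b$. Clearly $M\le W$. The coefficients in \eqref{normalform} are in fact unique (Remark~\ref{unique}).

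Next we make $[\bs]*[b]$ explicit by iterating Chen's formula. Put
\[
\gamma(s,c,j)=\delta_{c,s}-\beta_{s+1-c}(j)\qquad(s,c\in\Z_+,\ j\in\Z).
\]
This vanishes for $c>s$ and has period $r_s$ in $j$. A \emph{marking} of an index $\bs$ is a pair $(\bw,\kappa)$, with $\bw=(w_1,\dots,w_n)$ and $1\le\kappa\le n$, such that either $\bw=\bs$, or $w_\kappa=0$ and deleting $w_\kappa$ from $\bw$ leaves $\bs$.

\begin{proposition}\label{single}
Let $\bc$ have depth $n$. The coefficient of $[\bc]$ in $\sum_{b\ge1}[\bs]*[b]$ is
\[
\sum_{(\bw,\kappa)}\ \prod_{i<\kappa}\bigl(\beta_{w_i}(j_i)+\gamma(w_i,c_i,j_i)\bigr),\qquad j_i=\sum_{l>i}(c_l-w_l).
\]
The sum is over the markings of $\bs$ of length $n$ such that $c_\kappa>w_\kappa$ and $c_i=w_i$ for all $i>\kappa$.
\end{proposition}

\begin{proof}
The case of empty $\bs$ is clear. Let $\bs=(s,\bs')$. If $b,c,j\ge1$ and $c+j=s+b$, then $\beta_b(j)=-\beta_{s+1-c}(j)$ by the symmetry of binomial coefficients. Hence \eqref{qshuffle} gives
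\[
\sum_{b\ge1}[\bs]*[b]=\sum_{b\ge1}\bigl([b,\bs]+[s+b,\bs']\bigr)
+\sum_{c,j\ge1}\bigl(\beta_s(j)+\gamma(s,c,j)\bigr)\bigl[c,[\bs']*[j]\bigr].
\]
In the last sum we have dropped the condition $c+j>s$, since $\beta_s(j)$ and $\gamma(s,c,j)$ both vanish when it fails. The first sum on the right accounts for the markings with $\kappa=1$. In the second, $[\bc]$ can arise only from $c=c_1$ and $j=j_1$. By induction on the depth of $\bs$, it accounts for the markings with $\kappa>1$.
\end{proof}

The next proposition will rule out cancellation between such products.

\begin{proposition}\label{periods}
Let $k\ge1$, and consider a finite sum
\[
B(Y_1,\dots,Y_k)=\sum_{\nu\ge0}g_\nu\prod_{i=1}^k\beta_{s_{\nu i}}(Y_i-e_{\nu i})\qquad(g_\nu\in\F_p,\ s_{\nu i}\in\Z_+,\ e_{\nu i}\in\Z)
\]
as a function on $\Z^k$. Suppose that $g_0\ne0$, and that for each $\nu\ne0$ there is an $i$ with $s_{\nu i}<s_{0i}$. Then $B\ne0$. If $B$ has period $r$ in each variable, then $r_{s_{0i}}\mid r$ for every $i$.
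\end{proposition}

\begin{proof}
The functions $\prod_i\binom{Y_i}{d_i}$, with $d_i\ge0$, are linearly independent over $\F_q$. Those with all $d_i<p^v$ form a basis of the functions of period $p^v$ in each variable, by Lucas' theorem and a count of dimensions.

The indicator function of the `even' integers is $-\sum_{\lambda\in\F_q^*}\lambda^j$. Therefore
\[
B=\sum_{\lambda\in(\F_q^*)^k}\lambda_1^{Y_1}\cdots\lambda_k^{Y_k}B_\lambda,
\]
where the $B_\lambda$ have a power $p^v$ as a common period. Such a decomposition is unique, because the residues of $Y$ modulo $q-1$ and modulo $p^v$ vary independently. By Vandermonde's identity, $\binom{Y-e-1}{s-1}$ is $\binom{Y}{s-1}$ plus a combination of the $\binom Yd$ with $d<s-1$. So only $\nu=0$ contributes to the coefficient of $\prod_i\binom{Y_i}{s_{0i}-1}$ in $B_\lambda$, and this coefficient is nonzero for every $\lambda$. In particular $B\ne0$.

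If $B$ has period $r$, then $\lambda_i^rB_\lambda(Y+r\varepsilon_i)=B_\lambda(Y)$. Iterating $p^v$ times gives $\lambda_i^{rp^v}=1$ for all $\lambda_i\in\F_q^*$, so $q-1$ divides $r$. Then $B_\lambda$ has period $r$, and hence period $\gcd(r,p^v)$. By the first paragraph, $s_{0i}\le\gcd(r,p^v)$ for all $i$.
\end{proof}

\begin{theorem}\label{main}
Let $q$ be arbitrary, let $\Pi(b)=F*[\bu,b,\bv]$, and let $M,D$ be as in Definition~\ref{MD}.
\begin{enumerate}
\item[a)] The recursion lengths for $\Pi$ are exactly the multiples of $r_M$. No other $r$ satisfies \eqref{recursion} for all $n$, even if this is required only for large $b$.
\item[b)] On each residue class modulo $r_M$, the number of terms of $\Pi(b)$ is, for large $b$, a polynomial in $b$ of degree exactly $D$ (a constant if $D=0$).
\end{enumerate}
\end{theorem}

\begin{proof}
For $\bc\in\Z_+^n$, let $C(\bc)$ be the coefficient of $[\bc]$ in $\sum_{b\ge1}\Pi(b)$. Insert Proposition~\ref{single} in \eqref{normalform} and multiply out the factors $\beta+\gamma$. This writes $C$ as a finite linear combination of functions
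\begin{equation}\label{tau}
\tau(\bc)=\mathbf 1_{c_\kappa>w_\kappa}\prod_{i\le d\text{ or }i>\kappa}\delta_{c_i,w_i}\ \prod_{i\in I}\beta_{w_i}(j_i)\prod_{\substack{d<i<\kappa\\ i\notin I}}\gamma(w_i,c_i,j_i).
\end{equation}
Here $0\le d<\kappa\le n$, $I\subset\{d+1,\dots,\kappa-1\}$, $|\bw|=W$ and $j_i=\sum_{l>i}(c_l-w_l)$. If $\tau$ comes from $g(\bh,\bs)$, then $d$ is the depth of $\bh$, and $\bw$ is $\bh$ followed by a marking of $\bs$. If $\tau$ comes from $f(\bh,\bs)$, then $\bw=(\bh,0,\bs)$ and $\kappa=d+1$. In both cases $\kappa-d-1\le D$, and $w_i\le M$ for $d<i<\kappa$. Hence:
\begin{enumerate}
\item[(i)] if $i\in I$, then $\tau$ has period $r_M$ in $c_i$ on all of $\Z_+$;
\item[(ii)] $\tau$ has period $r_M$ in $c_\kappa$ on the range $c_\kappa>w_\kappa$;
\item[(iii)] if $i\notin I\cup\{\kappa\}$, then $\tau$ vanishes for $c_i>w_i$;
\item[(iv)] $\tau$ is independent of $c_1$ on the range $c_1>w_1$, as no $j_i$ involves $c_1$.
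\end{enumerate}
For $r\in\Z_+$ put
\[
\Phi=(1-z_1)(1-z_2^r)\cdots(1-z_n^r)\sum_{\bc}C(\bc)z^{\bc}.
\]
For $b\ge1$, the homogeneous part of $\Phi$ of degree $W+1+(n-1)r+b$ is
\begin{equation}\label{part}
(E-z_1)(E^r-z_2^r)\cdots(E^r-z_n^r)\,\Pi_n(b).
\end{equation}

\emph{Multiples of $r_M$ are recursion lengths.} Suppose that $r_M\mid r$. By (i)--(iv), the contribution of $\tau$ to $\Phi$ is a polynomial of degree at most $w_1+1$ in $z_1$ and at most $w_i+r$ in each other $z_i$. So $\Phi$ has degree at most $W+1+(n-1)r$. Thus \eqref{part} vanishes for all $b\ge1$, which is \eqref{recursion}.

\emph{There are no others.} We may assume $M\ge1$. Among the pairs $(\bh,\bs)$ such that $g(\bh,\bs)\ne0$ and $\bs$ has an entry $M$, choose one with $\bh$ of least depth. Let $l$ and $k$ be the depths of $\bh$ and $\bs$, and take $n=l+k+1$. Suppose that \eqref{recursion} holds for large $b$. Then $\Phi$ is a polynomial, so $C(\bc+r\varepsilon_i)=C(\bc)$ whenever $c_i$ exceeds some fixed bound.

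Fix a multiple $\rho>W$ of $r_M$. For $c_{l+1},\dots,c_n>W$ put
\[
B=\sum_{S\subset\{1,\dots,l\}}(-1)^{\#S}\,C\Bigl(\bh+\rho\sum_{i\in S}\varepsilon_i,\ c_{l+1},\dots,c_n\Bigr).
\]
By (iii), a function $\tau$ contributes to $B$ only if $\kappa=n$ and $I\supset\{l+1,\dots,n-1\}$. By (i), its contribution cancels if $I$ contains some $i\le l$. In the remaining case $I=\{l+1,\dots,n-1\}$, and by (iii) only $S=\emptyset$ contributes.

Use the coordinates $Y_i=c_{l+i+1}+\dots+c_n$ for $0\le i\le k$. The factors of $\tau$ at the places $i\le l$ depend only on $Y_0$, and $j_{l+i}$ is $Y_i$ minus a constant. Hence
\begin{equation}\label{B}
B=\sum_\tau g_\tau(Y_0)\prod_{i=1}^k\beta_{w_{l+i}}(Y_i-e_{\tau i}),
\end{equation}
where $\bw$ is the vector attached to $\tau$, and where we omit the $\tau$ with $g_\tau=0$ identically. The right side is defined on $\Z^{k+1}$ and has period $r_M$ in each $c_i$. It has period $r$ in each $c_i$ for large arguments, and therefore everywhere. The change of coordinates is unimodular, so it has period $r$ in each $Y_i$.

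Fix $Y_0$. One summand of \eqref{B} has $d=l$, $\bw=(\bh,\bs,0)$ and coefficient $g(\bh,\bs)\ne0$. We claim that every other summand has $w_{l+i}<s_i$ for some $i\le k$. Let it come from $g(\bh',\bs')$, where $\bh'$ has depth $d\le l$. If $d<l$, then all entries of $\bs'$ are less than $M$ by the choice of $l$, and the claim holds. If $d=l$, then $\bh'=\bh$, so $w_{l+1}+\dots+w_n=|\bs|$. If the claim failed, this would force $\bw=(\bh,\bs,0)$, which is the first summand. So Proposition~\ref{periods} applies, and it gives $r_M\mid r$. This proves a).

\emph{The number of terms.} Only finitely many depths $n$ occur. By (i)--(iii), the indicator function of the support of $C$ has period $r_M$ in $c_i$ on the range $c_i>W$. So the series in $X$ that counts this support by weight becomes a polynomial after multiplication by $(1-X^{r_M})^n$. Hence the number of terms is eventually a polynomial in $b$ on each class modulo $r_M$. By (iii), a term has at most $D+1$ entries greater than $W$, so there are $O(b^D)$ terms.

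For the lower bound let $D\ge1$. Now choose $(\bh,\bs)$ with $g(\bh,\bs)\ne0$ and $\bs$ of depth $k=D$, and define $l$, $n$ and the $Y_i$ as before. Let $c_{l+1},\dots,c_n>W$. A function $\tau$ that is nonzero at $(\bh,c_{l+1},\dots,c_n)$ has $\kappa=n$ and $I\supset\{l+1,\dots,n-1\}$. Since $\kappa-d-1\le D$, it has $d=l$. Therefore $C(\bh,c_{l+1},\dots,c_n)$ itself has the form \eqref{B}, with constant $g_\tau$. The argument above for $d=l$ shows that Proposition~\ref{periods} applies. So this coefficient is nonzero whenever $(Y_1,\dots,Y_D)$ lies in a certain class modulo $r_M$. For every large $b$, the number of such indices of weight $W+b$ is at least a positive constant times $b^D$.
\end{proof}

\begin{remark}\label{unique}
The proof uses only the shape of \eqref{normalform}. Applying b) to the difference of two such expressions for $\Pi$ shows that $g$ is unique. Taking $b>W$ then shows that $f$ is unique.
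\end{remark}

\begin{corollary}\label{onezeta}
For $\Pi(b)=F*[b]$, the numbers $M$ and $D$ are the largest entry and the largest depth of a term of $F$. In particular, for $k\ge1$ the least recursion length of $\zeta(a_1,\dots,a_k)\zeta(b)$ is $\max_ir_{a_i}$. Its number of terms is
\[
\frac{b^k}{k!}\prod_{i=1}^k\frac{t_{a_i}}{r_{a_i}}+O(b^{k-1}).
\]
\end{corollary}

\begin{proof}
The product $F*[b]$ is already of the form \eqref{normalform}. For $F=[\ba]$, all but $O(b^{k-1})$ of the indices of weight $W+b$ and depth at most $k+1$ have $k+1$ entries greater than $W$. By Proposition~\ref{single}, such an index has coefficient $\prod_i\beta_{a_i}(j_i)$, where $j_i$ is $c_{i+1}+\dots+c_{k+1}$ minus a constant. The number of these indices is $b^k/k!+O(b^{k-1})$. Up to the same error, the vectors $(j_1,\dots,j_k)$ are equidistributed modulo $r_M$. Finally, $\beta_a$ is nonzero with density $t_a/r_a$.
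\end{proof}

\begin{examples}
(1) By Proposition~\ref{single}, the coefficient of $[c,j]$ in $[a]*[b]$, for $c+j=a+b$, is
\[
\delta_{j,a}+\delta_{c,a}+\beta_a(j)-\beta_{a+1-c}(j).
\]
The first two summands are Euler's terms. Apart from these, passing from $b$ to $b+r_a$ raises the second entries by $r_a$ and adds the terms $\beta_a(j)[a+b+r_a-j,j]$ for $1\le j\le r_a$, of which $t_a$ are nonzero. This recovers \cite[Theorem 5.13]{Lar11}.

(2) Let $q=2$, and let $\ba=(1,\dots,1)$ have depth $k$. Since $\beta_1(j)+\gamma(1,c,j)=1$, Proposition~\ref{single} simply counts markings. So $\zeta(\ba)\zeta(b)$ is a sum of values $\zeta(\bc)$ of weight $k+b$, namely all those of depth $k$, and those of depth $k+1$ for which the number of final $1$'s in $(c_2,\dots,c_{k+1})$ is divisible by $2$. The case $k=1$ is in \cite{Tha09}.

(3) For $\zeta(a)\zeta(b,v)$, formula \eqref{reduce} gives $M=\max(a,v)$ and $D=2$. So in higher depth there is no recursion length that depends only on the other factor.

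(4) Let $q=2$. Since $[1]*[1]=[2]$, formula \eqref{reduce} gives $M=2$ for $\zeta(1,1)\zeta(b,1)$. On the other hand, $[1]*[2,b]=[1,2,b]+[3,b]$ has $M=D=0$. Thus $M$ can be larger or smaller than the largest fixed entry.
\end{examples}

\section{Closed formulas}

Let $\bs^1,\dots,\bs^k$ be nonempty indices. List all their entries, in order, as $s_1,\dots,s_N$. This divides $\{1,\dots,N\}$ into $k$ consecutive \emph{blocks}. A \emph{placement} is a map $\alpha\colon\{1,\dots,N\}\to\{1,\dots,n\}$ that is strictly increasing on each block.

\begin{definition}
Let $\bm\in\Z^n$ have sum $s\ge1$, let $m_l$ be its last nonzero entry, and let $1\le i\le n$. Put $\theta_i(\bm)=1$ if $\bm=s\varepsilon_i$. Put
\[
\theta_i(\bm)=(-1)^{s+l-i}\frac{(m_l-1)!}{(s-1)!\,(-m_i)!\cdots(-m_{l-1})!}
\]
if $l>i$, the entries $m_{i+1},\dots,m_l$ are `even', and
\[
m_1=\dots=m_{i-1}=0,\qquad m_i\le0,\qquad m_{i+1},\dots,m_{l-1}<0.
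\]
In all other cases put $\theta_i(\bm)=0$. The fraction is a multinomial coefficient, and it is read modulo $p$.
\end{definition}

\begin{theorem}\label{closed}
Let $q$ be arbitrary. Then $\zeta(\bs^1)\cdots\zeta(\bs^k)=\sum_{\bc}\Gamma(\bc)\zeta(\bc)$, where the coefficient $\Gamma(\bc)$ of $[c_1,\dots,c_n]$ in $[\bs^1]*\dots*[\bs^k]$ is
\[
\Gamma(\bc)=\sum_{\alpha}\ \sum_{(\bm_1,\dots,\bm_N)}\ \prod_{e=1}^N\theta_{\alpha(e)}(\bm_e).
\]
Here $\alpha$ runs over the placements, and the second sum is over the $N\times n$ integer matrices with rows $\bm_e$, row sums $s_1,\dots,s_N$ and column sums $c_1,\dots,c_n$. Only matrices whose entries have absolute value at most $|\bc|$ contribute.
\end{theorem}

\begin{proof}
By Proposition~\ref{dual} and Theorem~\ref{mult}, $\Gamma(\bc)$ is the coefficient of $x^{-\bc}$ in $\sum_\alpha\prod_eP_{\alpha(e)}(s_e)$. So it suffices to prove that
\begin{equation}\label{expansion}
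P_i(s)=\sum_{m_1+\dots+m_n=s}\theta_i(\bm)\,x^{-\bm}.
\end{equation}
Group the forms $x_i+v$ in $P_i(s)$ by their last variable $x_l$. The case $l=i$ gives $x_i^{-s}$. For $l>i$ and $\lambda_l\ne0$, the expansion of $(x_i+\lambda_{i+1}x_{i+1}+\dots+\lambda_lx_l)^{-s}$ is
\[
\sum_{k_i,\dots,k_{l-1}\ge0}\frac{(-1)^{j-s}(j-1)!}{(s-1)!\,k_i!\cdots k_{l-1}!}\ x_i^{k_i}\,(\lambda_lx_l)^{-j}\prod_{i<h<l}(\lambda_hx_h)^{k_h},
\]
where $j=s+k_i+\dots+k_{l-1}$. Sum over $\lambda_{i+1},\dots,\lambda_{l-1}\in\F_q$ and $\lambda_l\in\F_q^*$. A monomial survives only if $j$ is `even' and $k_{i+1},\dots,k_{l-1}$ are positive and `even'. It then acquires the factor $(-1)^{l-i}$. This is \eqref{expansion}.

In a contributing row, every tail sum $m_h+\dots+m_n$ is nonnegative. Over all rows, these tail sums add up to $c_h+\dots+c_n\le|\bc|$. The bound on the entries follows.
\end{proof}

The summands with $\bm_e=s_e\varepsilon_{\alpha(e)}$ for all $e$ give the classical sum shuffle. For $N=k=2$ the theorem is Chen's formula.

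\begin{example}
Let $q=3$. Two matrices contribute to the coefficient of $\zeta(2,2,6)$ in $\zeta(5,4)\zeta(1)$, both with $\alpha=(1,2,1)$:
\[
\begin{pmatrix}5&0&0\\0&4&0\\-3&-2&6\end{pmatrix},\qquad
\begin{pmatrix}5&0&0\\0&-2&6\\-3&4&0\end{pmatrix}.
\]
Each contributes $-10$, so the coefficient is $1\in\F_3$. Proposition~\ref{single} gives the same value, as $(\beta_5(4)-\beta_4(4))(\beta_4(6)-\beta_3(6))$.
\end{example}

\section{Symmetric closed formulas}

We now pass to generating series, as is usual for the classical multizeta values. Put
\[
\cZ(y_1,\dots,y_n)=\sum_{\bc\in\Z_+^n}[\bc]\,y^{\bc-1}.
\]

Let $L=(L_1,\dots,L_N)$ be nonzero $\F_q$-linear forms in $x_1,\dots,x_n$. A \emph{pivot sequence} for $L$ is a sequence $J=(e_1,\dots,e_n)$ such that $x_i$ is the last variable appearing in $L_{e_i}$, for each $i$. The system
\[
L_{e_i}(\xi)=y_{e_i}\qquad(1\le i\le n)
\]
is then lower triangular and invertible. Let $\det L_J$ be its determinant. Let $\xi_J$ be its solution, an $n$-tuple of linear forms in $y_{e_1},\dots,y_{e_n}$. Put
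\[
R(L,J)=\det L_J\prod_{e\notin J}\bigl(L_e(\xi_J)-y_e\bigr)\ne0.
\]
The following computation is of a kind familiar from iterated residues for hyperplane arrangements; compare \cite{Sze98}.

\begin{proposition}\label{residue}
Let $\varphi$ be a polynomial in the $x_i$, whose coefficients may be polynomials in the $y_e$ and in further variables. Expand $\varphi\prod_e(L_e-y_e)^{-1}$ first in powers of the $y_e$ and then as in Section 3. The coefficient of $(x_1\cdots x_n)^{-1}$ is $\sum_J\varphi(\xi_J)/R(L,J)$, where $J$ runs over the pivot sequences.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $S$ be the set of $e$ such that $L_e$ involves $x_n$. If $S$ is empty, both sides vanish. For $e\in S$ write $L_e-y_e=\lambda_e(x_n-\eta_e)$, with $\eta_e$ linear in $x_1,\dots,x_{n-1},y_e$. Its inverse is expanded in descending powers of $x_n$. So the coefficient of $x_n^{-1}$ in $\varphi\prod_{e\in S}(L_e-y_e)^{-1}$ is a \emph{polynomial} $\varphi'$ in the other variables. By partial fractions,
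\[
\varphi'=\sum_{e\in S}\frac1{\lambda_e}\left.\frac{\varphi}{\prod_{e'\in S,\,e'\ne e}(L_{e'}-y_{e'})}\right|_{x_n=\eta_e}.
\]
Apply the induction hypothesis to $\varphi'$ and the forms $L_e$ with $e\notin S$. The values substituted for $x_1,\dots,x_{n-1}$ involve no $y_{e'}$ with $e'\in S$, so the denominators above stay nonzero. This gives the stated sum.
\end{proof}

Keep the blocks of Section 6, and let $\mathbf y^1,\dots,\mathbf y^k$ be the corresponding parts of $(y_1,\dots,y_N)$. Let $\mathcal M_n$ be the finite set of tuples $L$ of forms in $x_1,\dots,x_n$ such that, for some placement $\alpha$,
\[
L_e\in x_{\alpha(e)}+\langle x_{\alpha(e)+1},\dots,x_n\rangle\qquad(1\le e\le N).
\]

\begin{theorem}\label{symmetric}
Let $q$ be arbitrary. As formal sums of indices with coefficients in $\F_q(y_1,\dots,y_N)$,
\[
\cZ(\mathbf y^1)*\dots*\cZ(\mathbf y^k)=\sum_{n=1}^N\ \sum_{L\in\mathcal M_n}\ \sum_J\frac{\cZ(\xi_J)}{R(L,J)}.
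\]
\end{theorem}

\begin{proof}
By Theorem~\ref{mult}, $Z_n$ sends the left side to $\sum_{L\in\mathcal M_n}\prod_e(L_e-y_e)^{-1}$. To find the coefficient of an index $\bc$ of depth $n$, use Proposition~\ref{dual}, and then Proposition~\ref{residue} with $\varphi=x^{\bc-1}$. There are no pivot sequences when $n>N$.
\end{proof}

By Corollary~\ref{onezeta}, no single recursion length serves all products of given depths. There is nevertheless a recursion of another kind that does.

\begin{corollary}\label{automaton}
Fix $q$, $n$ and the depths of the factors. Let $\Psi=\sum\Gamma(\bc)\,y^{\bs-1}z^{\bc-1}$, summed over all $\bs=(s_1,\dots,s_N)\in\Z_+^N$ and $\bc\in\Z_+^n$, and let
\[
Q=\prod_{i=1}^n\ \prod_{v\in\langle y_1,\dots,y_N\rangle}(1-z_iv)\in\F_p[y,z].
\]
Then $Q\Psi$ is a polynomial. Consequently, one finite automaton computes $\Gamma(\bc)$ in all weights from the base $p$ digits of the numbers $s_e-1$ and $c_i-1$.
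\end{corollary}

\begin{proof}
Replacing $[\bc]$ by $z^{\bc-1}$ turns $\cZ(\xi)$ into $\prod_i(1-z_i\xi_i)^{-1}$. By Theorem~\ref{symmetric}, the power series $Q\Psi$ becomes a polynomial after multiplication by a nonzero homogeneous polynomial. So it is itself a polynomial.

The rest is the standard argument of Christol and Salon \cite{Sal87}. For a polynomial $P$ over $\F_p$ we have $P/Q=PQ^{p-1}/Q(y^p,z^p)$. Select the monomials of this series whose exponents have prescribed last digits, and delete those digits. The result is $P'/Q$ with $\deg P'\le\max(\deg P,\deg Q)$. Starting from $\Psi$, only finitely many series arise. They are the states of the automaton, and their constant terms are its outputs.
\end{proof}

\section{Products of `even' zeta values}

For `even' zeta values the sum in Theorem~\ref{symmetric} factors. This leads to a sharp form, for any number of `even' factors, of the parity restriction of \cite[Corollary 6.4]{Lar11}. For $q=2$ it covers all products of zeta values.

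\begin{theorem}\label{support}
An index $\bc$ of depth $n\ge1$ occurs in some product $[a_1]*\dots*[a_N]$ with all $a_e$ `even' if and only if the following holds for $i=1,\dots,n$: the entry $c_i$ is `even', and there is a decomposition
\begin{equation}\label{carry}
c_i-1=k_0+k_1+\dots+k_{i-1}
\end{equation}
without carries in base $p$, in which $k_0\ge0$ and $k_1,\dots,k_{i-1}$ are positive and `even'. In that case one can take $N=n$.
\end{theorem}

\begin{proof}
Let $\Theta_N$ be the polynomial whose coefficient at $y^{\ba-1}$ is the coefficient of $[\bc]$ in $[a_1]*\dots*[a_N]$ when all $a_e$ are `even', and is zero otherwise. We have
\[
\sum_{a\text{ `even'}}Z_n(a)\,y^{a-1}=-\sum_{0\ne v\in\langle x_1,\dots,x_n\rangle}\frac1{v-y}.
\]
As in the proof of Theorem~\ref{symmetric}, it follows that $\Theta_N=(-1)^N\sum_L\sum_J\xi_J^{\bc-1}/R(L,J)$, where $L$ now runs over \emph{all} $N$-tuples of nonzero forms.

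Fix a sequence $J=(e_1,\dots,e_n)$ of distinct elements of $\{1,\dots,N\}$. We sum over the $L$ for which $J$ is a pivot sequence. For $e\notin J$, the value $L_e(\xi_J)$ runs over the nonzero elements of $V_J=\langle y_{e_1},\dots,y_{e_n}\rangle$, whatever the pivot forms are. The matrix of the pivot forms runs over the group of invertible lower triangular matrices, and so does its inverse. Thus the coordinates of $\xi_J$ are $\lambda_i(y_{e_i}+v_i)$, where $\lambda_i\in\F_q^*$ and $v_i\in\langle y_{e_1},\dots,y_{e_{i-1}}\rangle$ vary independently, and $1/\det L_J=\prod\lambda_i$.

Summing over the $\lambda_i$ gives $\Theta_N=0$ unless all $c_i$ are `even'. If they are, then
\begin{equation}\label{even}
\Theta_N=(-1)^{N-n}\sum_J\ \prod_{i=1}^nU_i(y_{e_1},\dots,y_{e_i})\prod_{e\notin J}\ \sum_{0\ne v\in V_J}\frac1{v-y_e},
\end{equation}
where
\begin{align*}
U_i(y_1,\dots,y_i)&=\sum_{v\in\langle y_1,\dots,y_{i-1}\rangle}(y_i+v)^{c_i-1}\\
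&=(-1)^{i-1}\sum\binom{c_i-1}{k_0,\dots,k_{i-1}}y_1^{k_1}\cdots y_{i-1}^{k_{i-1}}y_i^{k_0}.
\end{align*}
In the last sum $k_1,\dots,k_{i-1}$ are positive and `even'. By Lucas' theorem, the monomials of $U_i$ correspond to the decompositions \eqref{carry} without carries. So the condition is necessary.

Conversely, suppose that the condition holds, so that every $U_i$ is nonzero. By \eqref{even}, $\Theta_n$ is the sum of the images of $U_1\cdots U_n$ under all permutations of $y_1,\dots,y_n$. We show by induction on $n$ that this sum is nonzero. The case $n=1$ is clear.

For $n\ge2$, the polynomial $U_n$ is symmetric in $y_1,\dots,y_{n-1}$. Let $\sigma$ be the least exponent of $y_1$ in $U_n$, and $\mu$ the least exponent of $y_n$. We claim that $\mu<\sigma$. Take a decomposition \eqref{carry} of $c_n-1$ without carries that has $k_1=\sigma$. Note that $k_0\equiv-1\pmod{q-1}$.

There is an $m$ with $0\le m<\sigma$, $m\equiv-1\pmod{q-1}$ and $\binom\sigma m\ne0$ in $\F_p$. For $q=2$ take $m=0$. For $q>2$, since $\sigma$ is positive and `even', this follows from
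\[
-\sum_{m\equiv-1\ (\mathrm{mod}\ q-1)}\binom\sigma m=\sum_{\lambda\in\F_q}\lambda(1+\lambda)^\sigma=\sum_{\lambda\ne-1}\lambda=1.
\]
Replacing $(k_0,k_1)$ by $(m,\ k_0+\sigma-m)$ gives another decomposition without carries. Hence $\mu\le m<\sigma$, as claimed.

So $U_1\cdots U_n$ is divisible by $y_i^{\mu+1}$ for each $i<n$. Only the permutations that fix $y_n$ can then contribute to the coefficient of $y_n^\mu$ in $\Theta_n$. This coefficient is a product of two factors. One is the coefficient of $y_n^\mu$ in $U_n$, which is nonzero and symmetric in $y_1,\dots,y_{n-1}$. The other is the symmetrization of $U_1\cdots U_{n-1}$, which is nonzero by induction.
\end{proof}

\begin{corollary}\label{logdepth}
Every index $\bc$ that occurs in a product of `even' zeta values has $c_i\ge(q-1)q^{i-1}$ for all $i$. For each positive `even' $w$, the largest depth that occurs in such products of weight $w$ is exactly $\lfloor\log_q(w+1)\rfloor$.
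\end{corollary}

\begin{proof}
A sum without carries in base $p$ has none in base $q$. In \eqref{carry}, the base $q$ digit sum of $k_0$ is at least $q-2$, and that of each other part is at least $q-1$. So $c_i-1$ has digit sum at least $i(q-1)-1$, which forces $c_i\ge(q-1)q^{i-1}$. Adding over $i$ gives $w\ge q^n-1$.

Conversely, let $w\ge q^n-1$ be `even'. The index
\[
\bigl(w-q^n+q,\ (q-1)q,\ \dots,\ (q-1)q^{n-1}\bigr)
\]
has weight $w$. It satisfies the condition of Theorem~\ref{support}: for $i\ge2$, take $k_0=(q-2)q^{i-1}$ and $k_h=(q-1)q^{h-1}$.
\end{proof}

\begin{example}
Let $q=2$. Then $\zeta(\bc)$ occurs in some product of zeta values if and only if $c_i-1$ has at least $i-1$ binary digits equal to $1$, for every $i$. The product $\zeta(1)\zeta(2)\cdots\zeta(10)$ has weight $55$, so all its terms have depth at most $5$. Its classical sum shuffle has terms of depth $10$, even modulo $2$.
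\end{example}

\begin{remark}
Decompositions such as \eqref{carry} are those of the Carlitz--Sheats criterion for the nonvanishing of power sums \cite{She98}. The threshold $q^n-1$ was suggested to us by the first occurrence of the Steinberg representation in a symmetric algebra \cite{KM86}. Neither result is used in the proofs.
\end{remark}

\end{document}
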